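\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Ec}{\mathbb E^{\circ}}
\newcommand{\Pc}{\mathbb P^{\circ}}
\newcommand{\Eh}{\hat{\mathbb E}}
\newcommand{\Ph}{\hat{\mathbb P}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}

\title{Empirical processes of an infinite source Poisson stream:\\
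uniform stable limits and the exact envelope condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roueff, Samorodnitsky and Soulier proved, under a continuity condition, that time averages of a bounded function of an infinite source Poisson process have $\alpha$-stable fluctuations when the session lengths have tail index $\alpha\in(1,2)$. We replace boundedness by a condition on a potential of the function. For functions bounded on one side, this condition is necessary and sufficient for their conclusion. The continuity condition is replaced by a necessary and sufficient tail condition. The limit theorem holds uniformly, in the strong $M_1$ sense, over classes of functions of Rademacher type $q>\alpha$, and it can fail for $q=\alpha$. Session lengths and transmission rates may be dependent. As an application, we obtain the limit law of the Kolmogorov--Smirnov statistic.
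\end{abstract}

\section{Introduction}

Sessions arrive at times $\Gamma_\ell$, last for times $Y_\ell$ and transmit at rates $W_\ell$. The total rate is the infinite source Poisson process
\begin{equation}
X(t)=\sum_{\ell\in\mathbb Z}W_\ell\ind\{\Gamma_\ell\le t<\Gamma_\ell+Y_\ell\},\qquad t\in\mathbb R .
\end{equation}
The following assumption is in force throughout the paper.

\begin{assumption}\label{A:model}
\begin{enumerate}
\item[(i)] The $\Gamma_\ell$ form a Poisson process on $\mathbb R$ with constant intensity $\lambda>0$.
\item[(ii)] The marks $(Y_\ell,W_\ell)$ are independent copies of a pair $(Y,W)\in(0,\infty)\times[0,\infty)$, and are independent of the arrivals.
\item[(iii)] The tail $\bar F(y)=\pr(Y>y)$ is regularly varying with index $-\alpha$, where $1<\alpha<2$.
\end{enumerate}
\end{assumption}

Let $a=(1/\bar F)^{\leftarrow}$, so that $T\bar F(a(T))\to1$. Fix $h\ge0$, and view the window $X_h(s)=\{X(s+t),\,0\le t\le h\}$ as an element of the Skorohod space $\cD=\cD([0,h])$. For a measurable $\phi:\cD\to\mathbb R$, put $\cE(w,\phi)=\E\phi(w+X_h(0))$. Our subject is the normalized empirical process
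\begin{equation}
\cZ_T(\phi,u)=\frac1{a(T)}\int_0^{Tu}\{\phi(X_h(s))-\cE(0,\phi)\}\dd s,\qquad 0\le u\le1 .
\end{equation}
Other bounded ranges of $u$ are obtained by rescaling $T$.

The starting point is Theorem~5 of Roueff, Samorodnitsky and Soulier \cite{RSS}. It assumes that $\phi$ is bounded, that the law of $W$ given $Y>t$ converges to that of a variable $W^*\in[0,\infty]$, and that $\cE(\cdot,\phi)$, restricted to the support of $W$, is almost surely continuous at $W^*$. It concludes that $\cZ_T(\phi,\cdot)$ converges in the $M_1$ topology to an $\alpha$-stable L\'evy motion, which is determined by the law of $\cE(W^*,\phi)-\cE(0,\phi)$. Finitely many functions can be treated together, in the product $M_1$ topology.

The linear case $\phi(x)=x$ had been studied by Mikosch \emph{et al.}\ \cite{MRRS}, Maulik, Resnick and Rootz\'en \cite{MRR}, and Resnick and van den Berg \cite{RvdB}. After \cite{RSS}, Surgailis \cite{Su} treated square integrable functions for $W\equiv1$ and $h=0$ by means of Charlier expansions. His work also covers random fields and growing intensities, which we do not consider. Roueff and Soulier \cite{RS} proved stable limit theorems for sums of independent c\`adl\`ag processes and applied them to the empirical process of a renewal--reward process. For independent observations, function-indexed empirical processes with stable limits were studied by Andersen, Gin\'e and Zinn \cite{AGZ}.

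We improve the theorem of \cite{RSS} in three respects. First, boundedness is replaced by Assumption~\ref{A:K} below, which concerns only the sessions present in one window. For functions bounded on one side, this condition is necessary as well as sufficient (Theorem~\ref{T:converse}). When $Y$ and $W$ are independent, any moment of order greater than $\alpha$ implies it, so $\phi(X_h(0))$ may have infinite variance. Second, we approximate $\cZ_T$ by a compound Poisson process with no hypothesis of convergence or continuity. This gives an exact criterion for the existence of a limit (Corollary~\ref{C:tails}). Third, the approximation and the limit theorem are uniform over classes of functions, which may be much larger than Donsker classes (Theorem~\ref{T:main}).

For a function that is unbounded on both sides, our condition on $|\phi|$ is still sufficient. Cancellations can make it unnecessary, as Remark~\ref{R:signed} shows, and we do not characterize such cancellations.

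The decomposition into cycles and the replacement of a long session by a single jump come from \cite{RSS}. Necessary conditions in terms of cycles are known for Gaussian limits of regenerative processes; see Glynn and Whitt \cite{GW}. Our comparison of an increasing process with its potential follows the classical ideas behind the Garsia--Neveu lemma \cite[Chapter VI]{DM} and Khasminskii's lemma. The use of Rademacher type to control small jumps is standard for independent summands \cite{LT}.

\section{Notation and preliminary results}

The lemmas of this section are proved in Section~\ref{S:proofs}. The letter $c$ denotes finite constants that do not depend on $x$, $T$, $\eps$ or $\delta$.

Let $\cF$ be a countable class of measurable functions on $\cD$. Let $H:\cD\to[1,\infty)$ be a measurable envelope, so that $|\phi|\le H$ for all $\phi\in\cF$. We write
\[
\xi(s)=H(X_h(s)),\qquad e(w)=\cE(w,H),\qquad L=(Y-h)_+,\qquad L_\ell=(Y_\ell-h)_+,
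\]
and we always assume that $e(0)<\infty$. The norm of $\ell^\infty(\cF)$ is $\|\cdot\|$. We put $\Phi(f)=(\phi(f))_{\phi\in\cF}$, and define the vectors $\cE(w)$ and $\cZ_T(u)$ in the same way. When $e(w)<\infty$, let
\[
\psi(w)=\cE(w)-\cE(0),\qquad\text{so that}\qquad\|\psi(w)\|\le c\,e(w).
\]
Products with $L$ are taken to be zero when $L=0$.

\begin{assumption}\label{A:type}
The class $\cF$ has type $q$ relative to $H$ for some $q\in(\alpha,2]$. This means that, for independent random signs $\sigma_i$, and all $n$, $t_i\in\mathbb R$ and $f_i\in\cD$,
\[
\E\Big\|\sum_{i\le n}\sigma_it_i\Phi(f_i)\Big\|\le c\Big(\sum_{i\le n}|t_i|^qH(f_i)^q\Big)^{1/q}.
\]
\end{assumption}

Finite classes have type $2$. An entropy criterion is given in Remark~\ref{R:entropy}.

Call session $\ell$ \emph{visible} at time $s$ if it meets $[s,s+h]$, that is, if $\Gamma_\ell-h\le s<\Gamma_\ell+Y_\ell$. Let $\cG_s$ be generated by the sessions with $\Gamma_\ell-h\le s$, together with their marks. Define the potential
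\[
U(r)=\int_0^r\E[\xi(s)\mid\cG_0]\dd s .
\]
It is an explicit function of the finitely many sessions visible at $0$. Indeed, write $X=X'+X''$, where $X'$ collects the sessions with $\Gamma_\ell\le h$. The integrand is then $H_s(X_h'(s))$, where $H_s(f)=\E H(f+X''_h(s))$.

\begin{assumption}\label{A:K}
The envelope satisfies
\begin{equation}\label{K}
\lim_{\eps\to0}\limsup_{x\to\infty}\frac{\E[H(X_h(0));\,U(\eps x)>x]}{x\bar F(x)}=0 .
\end{equation}
\end{assumption}

If $H$ is bounded, the event in \eqref{K} is empty for small $\eps$. Moment criteria are given in Proposition~\ref{P:moments}.

The visibility intervals form an M/G/$\infty$ queue with service times $Y_\ell+h$. Let $\cdots<S_{-1}\le0<S_0<\cdots$ be the starting times of its busy periods. The window $X_h(s)$ depends only on the sessions of the cycle $[S_{j-1},S_j)$ that contains $s$. Hence $X_h$ has i.i.d.\ cycles for $j\ge1$, even when $h>0$. Let $\Pc$ be the law of such a cycle, placed on $[0,C)$, and let $m=\Ec C=\lambda^{-1}\exp\{\lambda(\E Y+h)\}$. Let $N_x$ be the number of its sessions with $Y_\ell>x$, and put
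\[
Z=\int_0^C\xi(s)\dd s,\qquad \omega(r)=\sup_{0\le s<C}\int_s^{(s+r)\wedge C}\xi(t)\dd t .
\]

Under $\Ph$, an independent \emph{tagged} session $*=(0,Y,W)$ is added to the stationary configuration, which we then call the \emph{background}. The letter $X$ keeps denoting the background process. Cycle variables such as $Z$, $\omega$ and $N_x$ refer to the cycle of the enlarged configuration that contains $*$. The Palm inversion formula and the Mecke equation (see \cite{LP}) give
\begin{equation}\label{palm}
\Ec\int_0^Cf(s)\dd s=m\,\E f(0),\qquad \Ec\sum_{\ell\text{ in the cycle}}f_\ell=\lambda m\,\Eh f_* .
\end{equation}
Here $f(s)\ge0$ is a translation invariant function of the time $s$ and of its cycle, and $f_\ell\ge0$ is such a function of session $\ell$ and of its cycle.

Lemma~1 and equation (5.1) of \cite{RSS}, which rest on Resnick and Samorodnitsky \cite{ReS}, apply to the durations $Y+h$ with unit rates. They state that
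\[
\Pc(C>x)\sim\lambda m\bar F(x),\qquad\Pc(N_x\ge1)\sim\lambda m\bar F(x).
\]
Now $N_x\ge1$ implies $C>x$, and $\Ec N_x=\lambda m\bar F(x)$ by \eqref{palm}. Therefore
\begin{equation}\label{one}
\Pc(C>x,\,N_x=0)=o(\bar F(x)),\qquad\Ec[N_x;\,N_x\ge2]=o(\bar F(x)).
\end{equation}
Write $\Ph_x=\Ph(\,\cdot\mid Y>x)$. It follows that, uniformly over events $E$ determined by the cycle,
\begin{equation}\label{tag}
\Ph_x(N_x=1)\to1,\qquad\Ph_x(E)=\frac{\Pc(E,\,N_x\ge1)}{\lambda m\bar F(x)}+o(1).
\end{equation}

On $[0,L)$, the window of the enlarged configuration is $W+X_h(s)$. The rest of the tagged cycle consists of two intervals, the \emph{margins}. Their total length is at most $2h$ plus the lengths of the background cycles containing $-h$ and $Y$. By stationarity, this length is $O_P(1)$ under $\Ph_x$. We denote by $\zeta$ the contribution of the margins to $Z$.

We shall often use the following bound. If $V\ge0$, $\pr(V>x)=O(\bar F(x))$ and $1\le p<\alpha$, then for any events $E_x$,
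\begin{equation}\label{UI}
\limsup_{x\to\infty}\frac{\E[V^p;E_x]}{x^p\bar F(x)}\le c\Big(\limsup_{x\to\infty}\frac{\pr(E_x)}{\bar F(x)}\Big)^{1-p/\alpha}.
\end{equation}
To see this, bound the expectation by $\E[V^p;V>Mx]+(Mx)^p\pr(E_x)$, apply Karamata's theorem and optimize over $M$.

The first lemma expresses \eqref{K} in terms of one cycle.

\begin{lemma}\label{L:potential}
Assumption~\ref{A:K} is equivalent to
\begin{equation}\label{Kc}
\lim_{\eps\to0}\limsup_{x\to\infty}\frac{\Pc(\omega(\eps x)>x)}{\bar F(x)}=0,
\end{equation}
and it implies
\begin{equation}\label{tailZ}
\Pc(Z>x)=O(\bar F(x)).
\end{equation}
\end{lemma}

The next lemma passes from cycles to single sessions. Fix $p\in(1,\alpha)$, and define
\[
A(y,w)=\int_0^{(y-h)_+}H(w+X_h(s))\dd s,\qquad g(y,w)=\big(\E A(y,w)^p\big)^{1/p}\ge(y-h)_+e(w).
\]

\begin{lemma}\label{L:session}
If \eqref{tailZ} holds, then $\pr(g(Y,W)>x)=O(\bar F(x))$, and the variables $A(Y,W)/x$, $g(Y,W)/x$ and $e(W)$ are bounded in $L^p(\Ph_x)$ as $x\to\infty$. If \eqref{Kc} holds, then also
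\begin{equation}\label{breiman}
\lim_{\eps\to0}\limsup_{x\to\infty}\frac{\pr(g(Y,W)>x,\ Y\le\eps x)}{\bar F(x)}=0 .
\end{equation}
\end{lemma}

The size of $\cF$ enters only through the following inequality.

\begin{lemma}\label{L:type}
Suppose that Assumption~\ref{A:type} holds. Let $(\nu_j,v_j)$ be i.i.d., where $\nu_j$ is a signed measure on $\cD$, $\int H\dd|\nu_j|\le v_j$ and $\E v_1<\infty$. Put $V_j=\int\Phi\dd\nu_j$. For all $b>0$,
\begin{equation}\label{max}
\E\max_{k\le n}\Big\|\sum_{j\le k}(V_j-\E V_j)\Big\|\le c\big(n\E[v_1^q;v_1\le b]\big)^{1/q}+c\,n\E[v_1;v_1>b].
\end{equation}
The same bound holds for the supremum of a compensated compound Poisson process with jumps $V_j$, where $n$ is the expected number of jumps.

Suppose further that $n=O(T)$ and $v_1=V\ind_{E_{T,\eps}}$, where $V$ is a fixed variable with tail $O(\bar F)$. If $\lim_{\eps\to0}\limsup_TT\pr(v_1>\delta a(T))=0$ for all $\delta>0$, then the left side of \eqref{max}, divided by $a(T)$, tends to $0$ as $T\to\infty$ and then $\eps\to0$.
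\end{lemma}

We need a law of large numbers along a long session. The ergodic theorem is not enough, because the law of the rate changes with the length. Let
\[
Z^w=\int_0^CH(w+X_h(s))\dd s,\qquad\pi_x(w,\delta)=x\,\Pc(Z^w>\delta x).
\]

\begin{lemma}\label{L:lln}
\emph{(i)} For $\delta,\eta>0$ and $k\ge1$, there is $\eta'>0$ such that the following holds for every $\eps>0$ and all large $x$. If $y>x$ and $\pi_x(w,\delta)\ge\eta$, then with probability at least $\eta'$ the interval $[0,y-h)$ contains $k$ background cycles, each having length at most $\eps x$ and $Z^w>\delta x$.

\emph{(ii)} Suppose that Assumption~\ref{A:type} and \eqref{tailZ} hold, and that
\begin{equation}\label{nospike}
\pi_x(W,\delta)\to0\quad\text{in $\Ph_x$-probability, for every }\delta>0 .
\end{equation}
Then, under $\Ph_x$,
\begin{equation}\label{lln}
\sup_{0\le t\le L}\Big\|\int_0^t\{\Phi(W+X_h(s))-\cE(W)\}\dd s\Big\|=o_P(x).
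\end{equation}
\end{lemma}

The last lemma extends Lemma~3 of \cite{RSS} to classes of unbounded functions, and gives convergence in mean. Define
\[
\rho_x(s)=\Phi(X_h(s))-\cE(0)-\sum_{\ell:\,Y_\ell>x}\psi(W_\ell)\ind\{\Gamma_\ell\le s<\Gamma_\ell+L_\ell\},
\]
and, on a cycle, $\Delta_x=\sup_{t\le C}\|\int_0^t\rho_x(s)\dd s\|$.

\begin{lemma}\label{L:long}
Under Assumptions~\ref{A:type} and \ref{A:K}, $\Ec[\Delta_x;\,N_x\ge1]=o(x\bar F(x))$.
\end{lemma}

\section{Main results}

For c\`adl\`ag paths from $[0,1]$ to $\ell^\infty(\cF)$, let $d_{M_1}$ be the strong $M_1$ distance. It is defined as in \cite[Section 12.3]{Wh}, with the norm $\|\cdot\|$ and with each jump filled by a straight segment. Thus a single parametrization serves all $\phi\in\cF$. This distance is at most the uniform distance, and at least the distance between the values at $u=1$. Outer probability is used where needed.

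The approximating process is
\[
\cS_T(u)=\frac1{a(T)}\Big\{\sum_{0<\Gamma_\ell\le Tu}L_\ell\,\psi(W_\ell)-\lambda Tu\,\E[L\psi(W)]\Big\}.
\]
The next assumption serves only to identify its limit.

\begin{assumption}\label{A:limit}
There are a bounded process $\psi^*$ indexed by $\cF$ and an independent variable $Y^*$, with $\pr(Y^*>y)=y^{-\alpha}$ for $y\ge1$, for which the following holds. Pairs $(Y^{(t)},W^{(t)})$, distributed as $(Y,W)$ given $Y>t$, can be coupled with $(Y^*,\psi^*)$ so that
\[
|Y^{(t)}/t-Y^*|+\|\psi(W^{(t)})-\psi^*\|\to0\quad\text{in probability as }t\to\infty .
\]
\end{assumption}

For finite $\cF$, this only says that the law of $\psi(W)$ given $Y>t$ converges weakly. Joint convergence with $Y/t$ then follows from regular variation, and the coupling from Skorohod's representation. In particular, the hypotheses of \cite{RSS} imply Assumption~\ref{A:limit}.

For general $\cF$, the assumption holds with $\psi^*=\psi(W^*)$ if $W^{(t)}\Rightarrow W^*$ and $\psi$ is almost surely norm continuous at $W^*$. It holds without any continuity if $W^{(t)}\to W^*$ in total variation, for instance if $Y$ and $W$ are independent. In that case, divide the range of $Y/t$ into short intervals and use a maximal coupling of the rates on each.

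Let $(u_i,y_i,\psi_i)$ be Poisson points with intensity $\lambda\dd u\times\alpha y^{-\alpha-1}\dd y\times\pr(\psi^*\in\cdot)$, where $0\le u\le1$ and $y>0$. Set
\[
\Lambda^\eps(u)=\sum_{u_i\le u,\ y_i>\eps}y_i\psi_i-\frac{\lambda\alpha\eps^{1-\alpha}}{\alpha-1}\,u\,\E\psi^*,\qquad\Lambda=\lim_{\eps\to0}\Lambda^\eps .
\]
For a single function with $\E|\psi^*|^\alpha<\infty$, the process $\Lambda$ is the centered $\alpha$-stable L\'evy motion whose L\'evy measure gives mass $\lambda\E[(\psi^*_\pm)^\alpha]x^{-\alpha}$ to $\pm(x,\infty)$. This is the limit found in \cite{RSS}.

\begin{theorem}\label{T:main}
Suppose that Assumptions~\ref{A:model}, \ref{A:type} and \ref{A:K} hold.
\begin{enumerate}
\item[\rm(i)] We have $\E[L\,e(W)]<\infty$, $\sup_u\|\cZ_T(u)\|=O_P(1)$, and
\[
d_{M_1}(\cZ_T,\cS_T)\to0\quad\text{in probability as }T\to\infty .
\]
\item[\rm(ii)] If Assumption~\ref{A:limit} also holds, then $\E\|\psi^*\|^\alpha<\infty$, and $\Lambda^\eps$ converges in probability, uniformly in $u$ and $\phi$. The processes $\cZ_T$ can be coupled with $\Lambda$ so that $d_{M_1}(\cZ_T,\Lambda)\to0$ in probability.
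\end{enumerate}
\end{theorem}

Part (ii) is stated as a coupling because $\Lambda(1)$ need not have a separable range in $\ell^\infty(\cF)$. For finite $\cF$, it is weak convergence in the strong $M_1$ topology. Part (i) shows what should replace the continuity hypothesis.

\begin{corollary}\label{C:tails}
Suppose that $H=1+|\phi|$ satisfies Assumption~\ref{A:K}. Then $\cZ_T(\phi,1)$ converges in law if and only if both limits
\[
c_\pm=\lim_{x\to\infty}\frac{\pr\big(\pm L\{\cE(W,\phi)-\cE(0,\phi)\}>x\big)}{\bar F(x)}
\]
exist. In that case, $\cZ_T(\phi,\cdot)$ converges in the $M_1$ topology to the centered stable L\'evy motion whose L\'evy measure gives mass $\lambda c_\pm x^{-\alpha}$ to $\pm(x,\infty)$.
\end{corollary}

Our second theorem shows that the envelope condition is exact.

\begin{theorem}\label{T:converse}
Suppose that Assumption~\ref{A:model} holds. Let $\phi$ be measurable and bounded from below or from above, with $\E|\phi(X_h(0))|<\infty$. Suppose that the law of $\cE(W,\phi)-\cE(0,\phi)$ given $Y>t$ converges to that of a real random variable $\psi^*$. Then the following are equivalent:
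\begin{enumerate}
\item[\rm(a)] $H=1+|\phi|$ satisfies \eqref{K};
\item[\rm(b)] $\E|\psi^*|^\alpha<\infty$, and $\cZ_T(\phi,\cdot)$ converges weakly to $\Lambda$ in the $M_1$ topology.
\end{enumerate}
\end{theorem}

Condition \eqref{K} can be checked through moments. Let $Y^{\max}$ be the largest duration of a session visible at $0$, with $Y^{\max}=0$ if there is none. Note that $\pr(Y^{\max}>y)$ is of order $y\bar F(y)$.

\begin{proposition}\label{P:moments}
Suppose that $\E\xi(0)^\kappa<\infty$ for some $\kappa>\alpha$. Then \eqref{K} holds if $Y$ and $W$ are independent. It also holds, for any dependence between them, if $\E[\xi(0)^\kappa\mid Y^{\max}>y]$ is bounded in $y$.
\end{proposition}

The threshold $\alpha$ cannot be lowered. Take $\phi(f)=f(0)$, and let $W$ be independent of $Y$, with finite moments of all orders below $\alpha$ and $\E W^\alpha=\infty$. Then $\E|\psi^*|^\alpha=\infty$, so \eqref{K} fails.

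\begin{remark}\label{R:entropy}
Assumption~\ref{A:type} holds if, for some $r<\alpha/(\alpha-1)$, the covering numbers satisfy
\[
\sup_Q\log N\big(\eta\|H\|_{L^2(Q)},\cF,L^2(Q)\big)\le c\,\eta^{-r},\qquad0<\eta<1,
\]
where $Q$ ranges over finitely supported probability measures. This includes all VC-subgraph classes. It also allows exponents above the Donsker threshold $r=2$.

To verify the claim, assume without loss of generality that $r>2$, and take $\alpha<q<r/(r-1)$. Arrange $b_i=|t_i|H(f_i)$ in decreasing order. For a block of $n$ terms, Dudley's chaining bound, stopped at $\eta=n^{-1/r}$, gives $c\,n^{1/2-1/r}(\sum b_i^2)^{1/2}$. The block $2^k\le i<2^{k+1}$ therefore contributes at most $c\,2^{k(1-1/r-1/q)}(\sum_ib_i^q)^{1/q}$. This is summable in $k$.
\end{remark}

\begin{remark}
Theorem~\ref{T:main} fails for $q=\alpha$, even with $H=1$. Let $h=0$. Let $W$ be independent of $Y$ and take distinct values $w_k\in(1,2)$ with probabilities $p_k$, where $\sum p_k\log(1/p_k)=\infty$. Let $\cF$ consist of the finite rational combinations $\sum t_k\ind_{\{w_k\}}$ with $\sum|t_k|^{\alpha/(\alpha-1)}\le1$. Then $\|\cdot\|$ is the $\ell^\alpha$ norm of the coordinates indexed by the $\ind_{\{w_k\}}$, so $\cF$ has type $\alpha$.

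Coordinate $k$ of $\psi(w_j)$ equals $\exp(-\lambda\E Y)(\ind\{j=k\}-\lambda p_k\E Y)$. By the theorem for finite classes, the coordinates of $\cZ_T(1)$ converge jointly to $p_k^{1/\alpha}\theta_k-p_k\theta$. Here the $\theta_k$ are i.i.d.\ nondegenerate $\alpha$-stable variables and $\theta$ is a finite random variable. Since $\sum_k\E[1\wedge p_k|\theta_k|^\alpha]=\infty$, the limit is almost surely outside $\ell^\alpha$. Hence $\|\cZ_T(1)\|\to\infty$ in probability.
\end{remark}

\begin{remark}\label{R:signed}
The implication from (b) to (a) needs the one-sided bound. Let $h=1$ and $\bar F(y)=y^{-\alpha}$ for $y\ge1$. Let $W$ be independent of $Y$ and integer valued, with $\pr(W=1)>0$ and $\pr(W>x)\sim x^{-\alpha}/\log x$. Put $k(x)=x\cos(\pi x)$ and $\phi(f)=k(f(1))-k(f(0))$. Then $\psi=0$, and the integral telescopes:
\[
\sup_u|\cZ_T(\phi,u)|\le2\sup_{0\le t\le T+1}X(t)/a(T)=o_P(1).
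\]
The last step holds because $\sup_{[0,1]}X$ is bounded by a compound Poisson variable with tail $o(x^{-\alpha})$. So (b) holds. However, for integer $w$ we have $\cE(w,|\phi|)\ge2w\,\pr(X(1)-X(0)\text{ is odd})$, and $\E W^\alpha=\infty$. Theorem~\ref{T:main}(ii), applied to $|\phi|$, shows that (a) fails.
\end{remark}

\section{An application: The Kolmogorov--Smirnov statistic}

Let $K$ be the distribution function of $X(0)$, and let $E_T(x)=T^{-1}\int_0^T\ind\{X(s)\le x\}\dd s$. Corollary~6 of \cite{RSS} gives the finite-dimensional limits of $E_T$. We can now treat
\[
D_T=\frac{T}{a(T)}\sup_{x\in\mathbb R}|E_T(x)-K(x)| .
\]

\begin{corollary}\label{C:KS}
Under Assumption~\ref{A:model} alone, $D_T=O_P(1)$. Suppose that the law of $W$ given $Y>t$ converges to the law $G$ of a finite variable $W^*$, either in total variation, or weakly with $G$ atomless. Then
\[
D_T\Rightarrow\sup_x|\Lambda(x,1)|,
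\]
where $\Lambda$ is built from $\psi^*(x)=K(x-W^*)-K(x)$.
\end{corollary}

The first assertion and the total variation case hold, with the same proof, for the joint distribution function of $(X(t_1),\dots,X(t_d))$.

\section{Proofs}\label{S:proofs}

By regular variation, the threshold $x$ in the events of \eqref{K}, \eqref{Kc} and \eqref{breiman} may be replaced by $\delta x$ for any fixed $\delta>0$. We do so without further comment.

\begin{proof}[Proof of Lemma~\ref{L:potential}]
We have $\{Z>x\}\subset\{C>\eps x\}\cup\{\omega(\eps x)>x\}$, so \eqref{Kc} implies \eqref{tailZ}.

Let $B_r(s)$ be the integral of $\xi$ from $s$ to the earlier of $s+r$ and the end of the cycle containing $s$. Put $V_r=\E[B_r(0)\mid\cG_0]$, so that $V_r\le\min(V_\infty,U(r))$. Let $D$ be the time at which the last of the sessions visible at $0$ ends, with $D=0$ if there is none. We claim that
\begin{equation}\label{UV}
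U(r)\le V_r+cr,\qquad V_\infty\le U(D)+c(1+D).
\end{equation}
Given $\cG_0$, at most $\lambda r$ cycles start in $(0,r]$ on average, and each contributes $\Ec Z=me(0)$ on average. This proves the first bound. After time $D$, the window is that of $X''$, which is independent of $\cG_0$ and has no visible session at time $0$. The interval $[D,S_0)$ lies in the initial idle period of $X''$, or in one of its cycles started in $(0,D]$. Its conditional mean contribution is thus at most $H(0)/\lambda+\lambda Dme(0)$. This proves the second bound.

\emph{Step 1: a tail bound for $V_\infty$.} Assume \eqref{K}. For some $M$,
\begin{equation}\label{M}
\E[\xi(0);\,U(r)>Mr]=O(r\bar F(r)).
\end{equation}
Let $E_s\in\cG_s$ be the shift to time $s$ of the event $E_0=\{D>r,\ U(r)\le Mr\}$, and let $J=\int_0^r\xi(s)\ind_{E_s}\dd s$. Conditioning at the earlier of the two times gives
\[
\E J^2\le2\,\E\int_0^r\xi(s)\ind_{E_s}\,\E\Big[\int_s^{s+r}\xi(t)\dd t\Bigm|\cG_s\Big]\dd s\le2Mr\,\E J .
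\]
By the Cauchy--Schwarz inequality, $\E J\le2Mr\,\pr(J>0)$. If $J>0$, a session with $Y_\ell+h>r$ is visible at time $r$, and this has probability $O(r\bar F(r))$. Hence $\E[\xi(0);E_0]=\E J/r=O(r\bar F(r))$. On $\{D\le r,\ U(r)\le Mr\}$, we have $V_\infty\le cr$ for $r\ge1$, by \eqref{UV}. Together with \eqref{M}, this yields
\begin{equation}\label{Vtail}
\E[\xi(0);\,V_\infty>v]=O(v\bar F(v)),\qquad v\to\infty .
\end{equation}

\emph{Step 2: \eqref{K} implies \eqref{Kc}.} Suppose that $B_r(s_0)=b>x$. Then $B_r(s)>x$ for all $s\ge s_0$ with $\int_{s_0}^s\xi<b-x$. It follows that
\[
(\omega(r)-x)_+\le\int_0^C\xi(s)\ind\{B_r(s)>x\}\dd s .
\]
By \eqref{palm} and the conditional Markov inequality, for $0<\delta<1$,
\begin{align*}
x\,\Pc(\omega(r)>2x)&\le m\,\E[\xi(0)\min(1,V_r/x)]\\
&\le\frac mx\int_0^{\delta x}\E[\xi(0);V_\infty>v]\dd v+m\,\E[\xi(0);U(r)>\delta x].
\end{align*}
Since $\alpha<2$, \eqref{Vtail} and Karamata's theorem bound the first term by $c\,\delta^{2-\alpha}x\bar F(x)$ for large $x$. Take $r=\eps x$, and let $x\to\infty$, $\eps\to0$ and $\delta\to0$ in this order. This gives \eqref{Kc}.

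\emph{Step 3: \eqref{Kc} implies \eqref{K}.} Let $r=\eps x$. For small $\eps$, \eqref{UV} shows that $U(r)>x$ implies $V_r>x/2$. Under $\Pc$, let $M^*$ be the supremum of a right-continuous version of the martingale $\Ec[\omega(r)\mid\cG_s]$. On $\{s<C\}$, the shift of $V_r$ to time $s$ equals $\Ec[B_r(s)\mid\cG_s]$, which is at most $M^*$. Thus, by \eqref{palm},
\[
m\,\E[\xi(0);V_r>x/2]\le\Ec[Z;M^*>x/2].
\]
Doob's inequality gives
\[
\Pc(M^*>x/2)\le\frac4x\,\Ec(\omega(r)-x/4)_+\le\frac4x\,\Ec[Z;\,\omega(\eps x)>x/4].
\]
By \eqref{tailZ}, we may apply \eqref{UI} to $Z$. It shows that $\Pc(M^*>x/2)/\bar F(x)$ tends to $0$ as $x\to\infty$ and then $\eps\to0$. A second application of \eqref{UI} gives \eqref{K}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:session}]
The sessions of a cycle overlap, so we weight them to avoid counting the same mass many times. Let $A_\ell$ be the integral of $\xi$ over $[\Gamma_\ell,\Gamma_\ell+L_\ell)$. Let $k_\ell$ be the number of other sessions that overlap session $\ell$ and are at least as long. Among the sessions active at a given time, the $j$th longest has $k_\ell\ge j-1$. Hence $\sum_\ell A_\ell(1+k_\ell)^{-2}\le2Z$, the sum being over the cycle. For $p<p_1<\alpha$ and $0<r\le\infty$, we deduce that
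\begin{equation}\label{weights}
\sum_\ell\frac{A_\ell^{p_1}}{(1+k_\ell)^2}\ind\{A_\ell>x,\ Y_\ell\le r\}\le2Z^{p_1}\ind\{\omega(r)>x\}.
\end{equation}

Given $(Y,W)=(y,w)$, the tagged session has $A_*=A(y,w)$. Moreover, $k_*$ is Poisson with mean $\lambda\E[Y+y;\,Y\ge y]\le2\lambda\E Y$. Each moment of $k_*$ is therefore bounded uniformly in $(y,w)$. By Minkowski's and H\"older's inequalities,
\[
(g(y,w)-x)_+^{p_1}\le\big(\E[A_*^p;A_*>x]\big)^{p_1/p}\le c\,\E\big[A_*^{p_1}(1+k_*)^{-2};\,A_*>x\big].
\]
Integrating over $(y,w)$ and using \eqref{palm} and \eqref{weights}, we obtain
\[
x^{p_1}\,\pr(g(Y,W)>2x,\ Y\le r)\le c\,\Ec[Z^{p_1};\,\omega(r)>x].
\]
Now apply \eqref{UI}. The choice $r=\infty$ gives the tail bound, and $r=\eps x$ gives \eqref{breiman}. Finally, \eqref{UI} shows that $\Eh_xA(Y,W)^p=\Eh_xg(Y,W)^p=O(x^p)$, and $e(W)\le g(Y,W)/(x-h)$ when $Y>x>h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:type}]
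By monotone convergence, we may assume that $\cF$ is finite. Symmetrization and L\'evy's inequality bound the left side of \eqref{max} by $4\E\|\sum_{j\le n}\sigma_jV_j\|$.

Condition on the pairs $(\nu_j,v_j)$, and discard the terms with $\nu_j=0$. Draw $f_j$ independently from the probability measure proportional to $H\dd|\nu_j|$. Then $V_j$ is the mean of $t_j\Phi(f_j)$, where $t_j=\pm\int H\dd|\nu_j|/H(f_j)$ has the sign of $\nu_j$ at $f_j$. By Jensen's inequality and Assumption~\ref{A:type}, the conditional mean of $\|\sum\sigma_jV_j\|$ is at most
\[
c\Big(\sum_jv_j^q\Big)^{1/q}\le c\Big(\sum_jv_j^q\ind\{v_j\le b\}\Big)^{1/q}+c\sum_jv_j\ind\{v_j>b\}.
\]
Taking expectations gives \eqref{max}. The difference of two independent copies of a compound Poisson process is compound Poisson, with jumps $\sigma_jV_j$ and twice the rate. The same proof therefore applies to it.

For the last assertion, take $b=\delta a(T)$. Since $q>\alpha$, we have $\E(V\wedge b)^q=O(b^q\bar F(b))$. The first term in \eqref{max} is thus at most $c\,\delta^{1-\alpha/q}a(T)$ for large $T$. The second term, divided by $a(T)$, vanishes in the iterated limit by \eqref{UI}. Let $\delta\to0$.
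\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:lln}]
(i) Consider the first $\lfloor x/(2m)\rfloor$ complete background cycles after time $0$. With probability tending to one, they all lie in $[0,x-h)$ and have length at most $\eps x$. This event does not depend on $w$. The number of these cycles with $Z^w>\delta x$ is binomial, with success probability at least $\eta/x$. We may take for $\eta'$ one half of the probability that a Poisson variable with mean $\eta/(2m)$ is at least $k$.

(ii) Fix $\delta>0$ and a large $M$. By Lemma~\ref{L:session} and \eqref{nospike}, there are $\eta_x\to0$ such that the conditions
\[
Y\le Mx,\qquad g(Y,W)\le Mx,\qquad e(W)\le M,\qquad\pi_x(W,\delta)\le\eta_x
\]
fail with a $\Ph_x$-probability whose upper limit tends to $0$ as $M\to\infty$. We condition on a value $(y,w)$ satisfying them. The estimates below are uniform over such values.

Let $E$ be the event that some background cycle meeting $[0,L]$ has $Z^w>\delta x$. Then
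\[
\pr(E)\le\pr(S_{-1}\le-L)+2\lambda L\,\Pc(Z^w>\delta x)\to0 .
\]
Averaging the first identity of \eqref{palm} over the time interval $[0,L]$ gives
\begin{equation}\label{innerUI}
\Ec[Z^w;Z^w>\delta x]\le\frac mL\,\E[A(y,w);E]\le\frac mL\,g(y,w)\,\pr(E)^{1-1/p}\to0 .
\end{equation}
Let $V_j=\int_{S_{j-1}}^{S_j}\Phi(w+X_h(s))\dd s$ for $j\ge1$, and let $n=\lceil2Mx/m\rceil$. By \eqref{palm}, $\E V_j=m\cE(w)$ and $\Ec Z^w=me(w)$. Hence \eqref{max} with $b=\delta x$, together with \eqref{innerUI}, yields
\[
\E\max_{k\le n}\Big\|\sum_{j\le k}(V_j-m\cE(w))\Big\|\le c\big(n(\delta x)^{q-1}mM\big)^{1/q}+o(x)\le c\,M^{2/q}\delta^{1-1/q}x+o(x).
\]
By the law of large numbers, $\max_{k\le n}|S_k-km|=o_P(x)$. In particular, $S_n>L$ with probability tending to one. Outside $E$, the incomplete cycles at the two ends of $[0,t]$ contribute at most $2\delta x$ to $\|\int_0^t\Phi(w+X_h(s))\dd s\|$. So the supremum in \eqref{lln} exceeds the last maximum by at most $2\delta x+o_P(x)$. Let $\delta\to0$ and then $M\to\infty$.
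\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:long}]
By \eqref{Kc} and \eqref{tag}, for every $\delta>0$,
\[
\lim_{\eps\to0}\limsup_{x\to\infty}\Ph_x(\omega(\eps x)>\delta x)=0 .
\]
The margins have length $O_P(1)$, so $\zeta=o_P(x)$ under $\Ph_x$. The same display implies \eqref{nospike}, by Lemma~\ref{L:lln}(i) with $k=1$. Hence \eqref{lln} holds.

Suppose that the tagged session is the only one in its cycle that is longer than $x$. Then the integrand of $\Delta_x$ equals $\Phi(W+X_h(s))-\cE(W)$ on $[0,L)$, and the margins contribute at most $(1+e(0))\zeta$. Therefore $\Delta_x=o_P(x)$ under $\Ph_x$.

Let $E_x=\{N_x\ge1,\ \Delta_x>\delta x\}$. By \eqref{palm}, $\Pc(E_x)\le\lambda m\,\Ph(Y>x,\,E_x)=o(\bar F(x))$. Since $\Delta_x\le cZ+c\sum_{\ell:Y_\ell>x}g(Y_\ell,W_\ell)$, another use of \eqref{palm} gives
\[
\Ec[\Delta_x;N_x\ge1]\le\delta x\,\Pc(N_x\ge1)+c\,\Ec[Z;E_x]+c\,\Eh[g(Y,W);\,Y>x,\,E_x].
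\]
The last two terms are $o(x\bar F(x))$, by \eqref{UI}, \eqref{tailZ} and Lemma~\ref{L:session}. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:session} gives $\E[Le(W)]<\infty$. Write $a=a(T)$, $x=\eps a$ and $b_x=\lambda\E[L\psi(W);Y>x]$. By the same lemma, $T\|b_x\|/a=O(1)$ for fixed $\eps$. Define
\begin{align*}
\cS_T^\eps(u)&=\frac1a\Big\{\sum_{0<\Gamma_\ell\le Tu,\ Y_\ell>x}L_\ell\psi(W_\ell)-Tu\,b_x\Big\},\\
\cL_T^\eps(u)&=\frac1a\Big\{\sum_{\ell:\,Y_\ell>x}\psi(W_\ell)\int_0^{Tu}\ind\{\Gamma_\ell\le s<\Gamma_\ell+L_\ell\}\dd s-Tu\,b_x\Big\}.
\end{align*}
Call a quantity \emph{negligible} if it tends to $0$ in probability as $T\to\infty$ and then $\eps\to0$.

\emph{Step 1: $\sup_u\|\cZ_T(u)-\cL_T^\eps(u)\|$ is negligible.} For $j\ge1$, let $R_j$ be the integral of $\rho_x$ over $[S_{j-1},S_j)$. These vectors are i.i.d., and $\E R_j=m\E\rho_x(0)=-mb_x$. For $t=Tu\in[S_k,S_{k+1})$ with $k\ge0$,
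\begin{equation}\label{decomp}
a\{\cZ_T(u)-\cL_T^\eps(u)\}=\int_0^{S_0}\rho_x+\sum_{j\le k}(R_j-\E R_j)+\int_{S_k}^t\rho_x+(t-km)b_x .
\end{equation}
With probability tending to one, only values $k<n=\lceil2T/m\rceil$ occur, and the cycle containing $0$ has no session longer than $x$. The contribution of $[0,S_0]$, including the case $t<S_0$, is thus $O_P(1)$. The last term of \eqref{decomp} is $o_P(T)\|b_x\|=o_P(a)$, uniformly in $t\le T$.

Split each $R_j$ according to whether its cycle has $N_x\ge1$ or $N_x=0$, and center the two parts separately. By Lemma~\ref{L:long}, the supremum of the contribution of the first kind to the two middle terms of \eqref{decomp} has mean at most $3n\Ec[\Delta_x;N_x\ge1]=o(a)$.

On a cycle of the second kind, $R_j$ is the integral of $\Phi$ against a signed measure. This measure is the occupation measure of $X_h$ minus $C$ times the law of $X_h(0)$. Lemma~\ref{L:type} therefore applies with $v=(1+e(0))Z\ind\{N_x=0\}$, which also bounds $\Delta_x\ind\{N_x=0\}$. For every $\delta>0$,
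\[
T\,\Pc(Z>\delta a,\,N_x=0)\le T\,\Pc(C>x,\,N_x=0)+T\,\Pc(\omega(\eps a)>\delta a).
\]
This vanishes in the iterated limit, by \eqref{one} and \eqref{Kc}. After division by $a$, the centered partial sums are negligible by Lemma~\ref{L:type}. The incomplete cycle is negligible by a union bound.

\emph{Step 2: $d_{M_1}(\cL_T^\eps,\cS_T^\eps)\to0$ in probability for fixed $\eps$.} Consider the sessions longer than $x$. The probability that one of them is active at $0$ or at $T$ is at most $2\lambda\E[Y;Y>x]\to0$. The expected number of pairs in which one arrives in $[0,T]$ and the other arrives during the first is $\lambda^2T\bar F(x)\E[Y;Y>x]\to0$. The longest one arriving in $[0,T]$ has length $O_P(a)=o_P(T)$.

With probability tending to one, the two paths therefore agree outside finitely many disjoint intervals in $(0,1)$, of maximal length $l=o_P(1)$. On each of these intervals, apart from the common drift, one path crosses a segment linearly and the other jumps across the same segment. Traversing the segment simultaneously gives $d_{M_1}\le2l(1+T\|b_x\|/a)=o_P(1)$.

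\emph{Step 3: short sessions.} The difference $\cS_T-\cS_T^\eps$ is a compensated compound Poisson process. The vector $L\psi(W)$ is the integral of $\Phi$ against $L$ times the difference of two laws. We may thus apply Lemma~\ref{L:type} with $v=c\,g(Y,W)\ind\{Y\le\eps a\}$. By Lemma~\ref{L:session},
\begin{equation}\label{short}
\lim_{\eps\to0}\limsup_{T\to\infty}\E\sup_u\|\cS_T(u)-\cS_T^\eps(u)\|=0 .
\end{equation}
Also $\E\sup_u\|\cS_T^\eps(u)\|=O(1)$ for fixed $\eps$. The three steps prove (i).

\emph{Step 4: the limit.} Under Assumption~\ref{A:limit}, for every $\eps>0$,
\[
\E\min(\|\psi^*\|^\alpha,\eps^{-\alpha})=\eps^{-\alpha}\pr(\eps Y^*\|\psi^*\|>1)\le\liminf_{t\to\infty}\frac{\pr(L\|\psi(W)\|>t)}{\bar F(t)}\le c .
\]
So $\E\|\psi^*\|^\alpha<\infty$.

The number of jumps of $\cS_T^\eps$ is Poisson with mean $\lambda T\bar F(\eps a)\to\lambda\eps^{-\alpha}$. We can couple them with the jumps of $\Lambda^\eps$ so that the numbers and the times agree with probability tending to one. By Assumption~\ref{A:limit}, the sizes can be made to differ by $o_P(1)$ in norm. The compensators converge in norm, by the $L^p$ bound of Lemma~\ref{L:session}. Thus $\sup_u\|\cS_T^\eps(u)-\Lambda^\eps(u)\|\to0$ in probability.

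The coupling at a level $\eps'<\eps$ gives this convergence at both levels at once. By \eqref{short} and Fatou's lemma, $\E\sup_u\|\Lambda^\eps(u)-\Lambda^{\eps'}(u)\|\to0$ as $\eps,\eps'\to0$. Hence $\Lambda$ exists as a uniform limit in probability. Finally, use the coupling at a level $\eps=\eps(T)$ that tends to $0$ slowly enough, and draw the remaining sessions and points independently. Steps 1 and 2 then give (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:tails}]
By Theorem~\ref{T:main}(i), we may replace $\cZ_T$ by the centered L\'evy process $\cS_T$. Its L\'evy measure is $\lambda T\pr(L\psi(W)/a(T)\in\cdot)$. Convergence in law of $\cS_T(1)$ forces these measures to converge away from $0$. By monotonicity and regular variation, this is equivalent to the existence of $c_\pm$.

Conversely, $\pr(L|\psi(W)|>x)=O(\bar F(x))$. By Karamata's theorem, the jumps smaller than $\delta$ have total variance $O(\delta^{2-\alpha})$ in the limit, and those larger than $M$ have total absolute mean $O(M^{1-\alpha})$. The existence of $c_\pm$ therefore implies that $\cS_T(1)$ converges to the stated law. For L\'evy processes, convergence at time $1$ implies $J_1$ convergence \cite[Theorem 15.17]{Ka}, and hence $M_1$ convergence.
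\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converse}]
Theorem~\ref{T:main} shows that (a) implies (b). Assume (b). We shall prove \eqref{Kc}. That condition is unchanged if $H$ is replaced by a function lying between two positive multiples of $H$. After changing the sign of $\phi$ if necessary and adding a constant, we may therefore assume that $\phi=H\ge1$.

The idea is that the conditional means of the long sessions already account for the whole L\'evy measure of $\Lambda$. Equality in Jensen's inequality then excludes any other large contribution.

\emph{Step 1: consequences for one cycle.} On a cycle, let $z(t)=\int_0^t(\xi(s)-e(0))\dd s$ and $\bar Z=z(C)=Z-e(0)C$. Let $\mu$ be the supremum, over $0\le t_1\le t_2\le t_3\le C$, of the distance from $z(t_2)$ to the segment with endpoints $z(t_1)$ and $z(t_3)$.

Put $n=\lfloor T/(2m)\rfloor$. Then $S_n/T\to1/2$, and the longest of the first $n$ cycles has length $o_P(T)$. Convergence in $M_1$ is locally uniform at continuity points of the limit. It also forces the $M_1$ oscillation over vanishing time intervals to tend to $0$ \cite[Sections 12.5 and 12.12]{Wh}. Hence
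\[
\frac1{a(T)}\sum_{j\le n}\bar Z_j\Rightarrow\Lambda(1/2),\qquad\max_{j\le n}\mu_j=o_P(a(T)).
\]
The cycles are i.i.d., so the classical convergence criterion for sums gives
\begin{equation}\label{tails}
\frac{\Pc(|\bar Z|>x)}{\lambda m\bar F(x)}\to\E|\psi^*|^\alpha,\qquad\Pc(\mu>x)=o(\bar F(x)).
\end{equation}
In particular \eqref{tailZ} holds, and the first part of Lemma~\ref{L:session} is available.

Let $\Psi(v)=\sqrt{1+v^2}-1$. This function is even, strictly convex and $1$-Lipschitz, and it is superadditive on $[0,\infty)$. Define
\[
I(\eps)=\int_0^\eps\E\Psi(y\psi^*)\,\alpha y^{-\alpha-1}\dd y .
\]
Then $I(\infty)<\infty$, and $I(\eps)\to0$ as $\eps\to0$. By \eqref{tails} and Karamata's theorem,
\begin{equation}\label{total}
\frac{\Ec\Psi(\bar Z/x)}{\lambda m\bar F(x)}\to I(\infty).
\end{equation}

\emph{Step 2: equality in Jensen's inequality.} For the tagged session, put
\[
B=\frac{A(Y,W)-Le(0)}x,\qquad\beta=\Eh[B\mid Y,W]=\frac{L\psi(W)}x .
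\]
Fix $\eps\in(0,1)$. Under $\Ph_{\eps x}$, both variables are uniformly integrable by Lemma~\ref{L:session}, and $\beta\Rightarrow\eps Y^*\psi^*$. Thus
\begin{equation}\label{means}
\frac{\Eh[\Psi(\beta);\,Y>\eps x]}{\bar F(x)}\to I(\infty)-I(\eps).
\end{equation}

The absolute increments of $z$ over the two margins and over the interval between them add up to at most $|\bar Z|+4\mu$. Under $\Ph_{\eps x}$, we have $\mu=o_P(x)$ by \eqref{tag} and \eqref{tails}, and the margins have length $O_P(1)$. Hence $|\bar Z|/x\ge|B|+\zeta/x-o_P(1)$, and so
\[
\ind\{N_{\eps x}=1\}\Psi(\bar Z/x)\ge\Psi(B)+\Psi(1\wedge(\zeta/x))-o_P(1).
\]
The left side is nonnegative and $B$ is uniformly integrable. The inequality therefore holds for the expectations, up to $o(1)$. By \eqref{palm}, the expectation of the left side equals $\Ec[\Psi(\bar Z/x);N_{\eps x}=1]/(\lambda m\bar F(\eps x))$.

Now set
\[
\Xi=\Psi(B)-\Psi(\beta)-\Psi'(\beta)(B-\beta)+\Psi(1\wedge(\zeta/x))\ge0 .
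\]
The linear term has conditional mean zero. Subtracting \eqref{means} from \eqref{total}, we obtain
\begin{equation}\label{gap}
\limsup_{x\to\infty}\frac1{\bar F(x)}\Big\{\frac{\Ec[\Psi(\bar Z/x);\,N_{\eps x}=0]}{\lambda m}+\Eh[\Xi;\,Y>\eps x]\Big\}\le I(\eps).
\end{equation}
Restrict the second expectation to $\{Y>x\}$ and let $\eps\to0$. This gives $\Eh_x\Xi\to0$. Since $\Psi$ is strictly convex and $\beta$ is tight, under $\Ph_x$ we have
\begin{equation}\label{conc}
\zeta=o_P(x),\qquad A(Y,W)-Le(W)=o_P(x).
\end{equation}

\emph{Step 3: conclusion.} Suppose that \eqref{nospike} fails. Then there are $\delta,\eta,M>0$ such that, along a sequence $x\to\infty$, the event $\{\pi_x(W,\delta)\ge\eta,\ Le(W)\le Mx\}$ has $\Ph_x$-probability bounded away from $0$. Apply Lemma~\ref{L:lln}(i) with $k\delta>M+1$. It shows that $\Ph_x(A(Y,W)-Le(W)>x)$ is bounded away from $0$ along this sequence, contrary to \eqref{conc}.

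So \eqref{nospike} holds, and Lemma~\ref{L:lln}(ii) applies to $\cF=\{H\}$. Together with \eqref{conc}, both used at level $\eps x$, it gives for fixed $\eps,\eps'>0$
\[
\omega(\eps'x)\le\eps'x\,e(W)+o_P(x)\quad\text{under }\Ph_{\eps x}.
\]
Take $\eps<1/(2e(0))$. Then $Z>x$ and $C\le\eps x$ imply $\bar Z>x/2$. Consequently,
\begin{align*}
\Pc(\omega(\eps'x)>x)\le{}&\Pc(C>\eps x,\,N_{\eps x}=0)+\Pc(\bar Z>x/2,\,N_{\eps x}=0)\\
&+\lambda m\bar F(\eps x)\,\Ph_{\eps x}(\omega(\eps'x)>x).
\end{align*}
Divide by $\bar F(x)$, and let $x\to\infty$ and then $\eps'\to0$. The first term vanishes by \eqref{one}, and the third by the tightness of $e(W)$. By \eqref{gap}, the second is at most $\lambda mI(\eps)/\Psi(1/2)$ in the limit. Letting $\eps\to0$ proves \eqref{Kc}, and Lemma~\ref{L:potential} gives (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:moments}]
Assume first the conditional moment bound, that is,
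\begin{equation}\label{mom}
\E[\xi(0)^\kappa;\,Y^{\max}>y]=O(y\bar F(y)).
\end{equation}
Let $D$ be as in the proof of Lemma~\ref{L:potential}. For $s\ge D$, we have $\E[\xi(s)\mid\cG_0]=H_s(0)\le e(0)/\pr(D=0)$. Hence $U(r)\le U(D\wedge r)+cr$.

Let $E_0=\{D\le1\}$, and $E_k=\{2^{k-1}<D\le2^k\}$ for $k\ge1$. On $E_k$ with $k\ge1$, a session longer than $2^{k-1}-h$ is visible throughout $[0,D)$. Put $\theta_k=2^k\bar F(2^k)$. By \eqref{mom}, stationarity, and the inequalities of Jensen and Minkowski,
\[
\E[\xi(0)^\kappa;E_k]\le c\,\theta_k,\qquad\E[U(D\wedge r)^\kappa;E_k]\le c\,(2^k\wedge r)^\kappa\theta_k,\qquad k\ge0 .
\]
Since $\kappa>\alpha>1$, H\"older's inequality and Potter's bounds give
\[
\E[\xi(0)U(D\wedge r)^{\kappa-1}]\le c\sum_{k\ge0}(2^k\wedge r)^{\kappa-1}\theta_k=O(r^\kappa\bar F(r)).
\]
For small $\eps$, the event $U(\eps x)>x$ implies $U(D\wedge\eps x)>x/2$. By Markov's inequality, the upper limit in \eqref{K} is at most $c\,\eps^{\kappa-\alpha}$.

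Now let $Y$ and $W$ be independent. Condition on the rates of the sessions visible at $0$ and on their intersections with $[0,h]$. These data determine $X_h(0)$ and the Poisson number $N$ of such sessions. Let $y>h$. A session that covers the window is longer than $y$ with conditional probability $\E[L;Y>y]/\E L$. For any other session, this probability is at most $\bar F(y)/\bar F(h)$. So, for $\alpha<\kappa'<\kappa$ and large $y$,
\[
\E[\xi(0)^{\kappa'};\,Y^{\max}>y]\le c\,y\bar F(y)\,\E[\xi(0)^{\kappa'}N].
\]
The last expectation is finite by H\"older's inequality. Thus \eqref{mom} holds with $\kappa'$ in place of $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:KS}]
Take $h=0$, $H=1$ and $\cF=\{\ind_{(-\infty,x]}:x\in\mathbb Q\}$. This class has type $2$ by Doob's inequality, and $D_T=\|\cZ_T(1)\|$ by right continuity. Theorem~\ref{T:main} gives the first assertion and the total variation case.

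Let $G$ be atomless. Lemma~\ref{L:type} shows that $\Lambda^\eps(1)$ converges in norm, with $\E\|\Lambda(1)-\Lambda^\eps(1)\|\le c\,\eps^{1-\alpha/2}$. By Steps 1 and 2 of the proof of Theorem~\ref{T:main}, it remains to show that $\|\cS_T^\eps(1)\|\Rightarrow\|\Lambda^\eps(1)\|$ for fixed $\eps$. We argue as in \cite[Section 2]{RS}.

By Skorohod's representation, we may assume that the finitely many pairs $(Y_\ell/a(T),W_\ell)$ in $\cS_T^\eps(1)$ converge almost surely to the pairs $(y_i,w_i)$ defining $\Lambda^\eps(1)$. The corresponding shifts of $K$ converge in the $J_1$ topology on the compactified line. Since $G$ is atomless, almost surely no two of the functions $K,K(\cdot-w_1),K(\cdot-w_2),\dots$ have a common discontinuity. Their linear combinations therefore converge in $J_1$ as well.

The compensator consists of a convergent multiple of $K$ and of the function
\[
\lambda Ta(T)^{-1}\E[Y K(\cdot-W);\,Y>\eps a(T)].
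\]
This function is nondecreasing and converges pointwise on $[-\infty,\infty]$ to a continuous limit, so it converges uniformly. Since the supremum norm is $J_1$-continuous, the result follows.
\end{proof}

\end{document}
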